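\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\su}{\mathrm{SU}}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\es}{\emptyset}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}
\def\Notind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef
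\nn="3236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0
\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nind{\mathop{\mathpalette\Notind{}}}

\title[Ternary and $\omega$-categorical simple theories]
{Triviality and pregeometries in ternary and in $\omega$-categorical simple theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every simple theory with elimination of quantifiers in a relational vocabulary of arity at most 3
is trivial. The vocabulary may be infinite, and neither supersimplicity nor higher amalgamation is assumed.
This answers the ternary case of a question of Tong.
We also prove that every trivial $\omega$-categorical simple theory is supersimple of finite SU-rank, 1-based and totally trivial,
and that an $\omega$-categorical supersimple theory with nontrivial dependence has a nontrivial type of SU-rank 1.
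These results strengthen both main theorems of Koponen~\cite{Kop}.
Finally, an $\omega$-categorical supersimple theory of infinite SU-rank is $n$-ample for every $n$.
Evans and Wagner proved the case $n=2$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A guiding principle of geometric model theory is that complicated behaviour of forking should be visible
in the pregeometry of a single type. Restrictions on the language, or on the number of types,
can then be played against that pregeometry.
The most basic complication is a \emph{triangle}: three tuples which are pairwise independent but not independent.
Goode~\cite{Goode} calls a theory without triangles \emph{trivial}.
He also studied the stronger property of being \emph{totally trivial}, which in~\cite{Kop} and here is called having \emph{trivial dependence}.

Koponen~\cite{Kop} proved two theorems about these notions.
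The first says that an $\omega$-categorical supersimple theory with nontrivial dependence has a nontrivial regular type,
and so is not trivial.
The second says that a supersimple theory with elimination of quantifiers in a finite relational vocabulary of arity at most 3
has trivial dependence and finite SU-rank.

For finite vocabularies the second theorem has been superseded.
Baldwin, Freitag and Mutchnik~\cite{BFM} proved that every simple theory with elimination of quantifiers in a finite relational vocabulary
is trivial and 1-based, with finite SU-rank.
Their proof distinguishes infinitely many types of indiscernible sequences, which gives a contradiction only when the vocabulary is finite.
For infinite vocabularies of arity at most $k$ the best known result is due to Tong~\cite{Tong}, building on Palac\'in~\cite{Pal17}:
a simple theory with elimination of quantifiers in such a vocabulary is trivial provided that it has $(k+1)$-complete amalgamation over models.
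Tong asks whether the amalgamation hypothesis can be dropped.
We lower it to $k$-complete amalgamation (Theorem~\ref{ternary}).
As every simple theory has 3-complete amalgamation over models, the answer is positive for $k=3$.

We strengthen the first theorem of~\cite{Kop} in two ways.
Supersimplicity is not needed to obtain a triangle.
In fact a trivial $\omega$-categorical simple theory is automatically supersimple, with finite SU-rank and trivial dependence (Theorem~\ref{trivial}).
With supersimplicity as a hypothesis this was proved by Palac\'in~\cite[Corollary~3.12]{Pal17}.
And when the theory is supersimple, the nontrivial pregeometry can be found on a type of SU-rank~1 (Theorem~\ref{rank one}).

The obstacle to the last statement is that an $\omega$-categorical supersimple theory is not known to have finite SU-rank.
This is a conjecture \cite[p.~205]{Wag}.
It holds for superstable theories \cite{CHL}, and Evans and Wagner~\cite{EW} proved it for CM-trivial theories, that is,
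for theories which are not 2-ample.
We prove it for every theory which fails to be $n$-ample for some $n$.
Moreover, in a counterexample every level of ampleness would be witnessed by types of SU-rank~1 (Theorem~\ref{ample}).

Two problems are not settled here: Tong's question for arities $k\geq 4$, and the finite rank conjecture for theories which are
$n$-ample for all $n$.

Section~\ref{prelim} fixes terminology and lists the facts that we use.
Section~\ref{results} states the results.
Theorem~\ref{ternary} is proved in Section~\ref{sec ternary}, which is independent of the later sections.
Theorem~\ref{trivial} is proved in Section~\ref{sec trivial}, and Theorems~\ref{ample} and~\ref{rank one} in Section~\ref{sec ample}.

\section{Preliminaries}\label{prelim}

\noindent
We assume the basics of simplicity theory, as in \cite{Kim, TZ, Wag}.
Throughout, $T$ is a complete simple theory and we work in a monster model of $T^{\mathrm{eq}}$.
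Elements and parameters may be imaginary unless they are called \emph{real}, and $\acl$ and $\dcl$ include imaginaries.
Tuples are finite. We write $a\equiv_A b$ for $\tp(a/A)=\tp(b/A)$, and $a_{<i}$ for the terms of a sequence which precede $a_i$.
Morley sequences are indexed by $\omega+1$.

If $T$ is $\omega$-categorical, then over a finite set there are only finitely many types in each sort, and every invariant subset of a sort is definable.
Naming a finite set preserves $\omega$-categoricity and (super)simplicity.

\begin{defin}
(i) A family of tuples $(a_1,\ldots,a_n)$ is an \emph{$n$-cycle over $A$} if it is dependent over $A$ and every proper subfamily is independent over $A$.
The $a_i$ are its \emph{entries}. A 3-cycle is a \emph{triangle}.\\
(ii) $T$ is \emph{trivial} if there is no triangle over any set.\\
(iii) $T$ has \emph{trivial dependence} if $a\ind_A b$ and $a\ind_A c$ always imply $a\ind_A bc$.\\
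(iv) A type $p$ over $A$ is \emph{nontrivial} if for some $n\geq 3$ there is an $n$-cycle over $A$ whose entries realize $p$.
\end{defin}

\noindent
If $T$ is not trivial, then there is a triangle of real tuples over a model of cardinality at most $|T|$ \cite[Lemma~1]{Goode}.
Indeed, one chooses real representatives of the entries, each independent from everything else over its entry and the base.
Then one shrinks the base by local character and extends it independently to a model.

\begin{defin}
(i) $T$ is \emph{$k$-ary} if the type of a real tuple is determined by the types of its subtuples of length at most $k$.
This holds if $T$ has elimination of quantifiers in a relational vocabulary, of any size, whose symbols have arity at most $k$.\\
(ii) $T$ has property $(\mathrm{A}_k)$ if for every $k$-cycle $(t_1,\ldots,t_k)$ of real tuples over a model $N$ there is a family $(t'_1,\ldots,t'_k)$,
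independent over $N$, such that $(t'_i)_{i\in s}\equiv_N(t_i)_{i\in s}$ for every proper subset $s$ of $\{1,\ldots,k\}$.
\end{defin}

\noindent
Property $(\mathrm{A}_k)$ is a special case of $k$-complete amalgamation over models \cite[Section~2]{Pal17}.
Property $(\mathrm{A}_3)$ always holds: apply the independence theorem to $\tp(t_3/Nt_1)$ and $\tp(t_3/Nt_2)$.

\begin{defin}[\cite{Pil, Evans}]\label{def ample}
A sequence of tuples $(c_0,\ldots,c_n)$ is \emph{$n$-ample over $A$} if
\begin{itemize}
\item[(1)] $c_n\nind_A c_0$,
\item[(2)] $c_{j+1}\ind_{Ac_j}c_{<j}$ for $1\leq j<n$, and
\item[(3)] $\acl(Ac_{<j}c_j)\cap\acl(Ac_{<j}c_{j+1})=\acl(Ac_{<j})$ for $0\leq j<n$.
\end{itemize}
If there is such a sequence then $T$ is \emph{$n$-ample}.
\end{defin}

\noindent
The following facts are standard; see \cite[Chapter~7]{TZ} and \cite[Chapters~2, 3 and~5]{Wag}.
We write $D(a/A)$ for the family of all local ranks $D(\tp(a/A),\varphi,l)$, and compare such families coordinatewise.

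\begin{fact}\label{basic}
Let $A\subseteq B$.
\begin{itemize}
\item[(i)] If $abc\ind_A B$, then $a\ind_{Ac}b$ if and only if $a\ind_{Bc}b$.
So a family which is independent from $B$ over $A$ is a cycle over $A$ if and only if it is a cycle over $B$.
\item[(ii)] If $(a_i)_{i\leq\omega}$ is $B$-indiscernible, then $a_\omega\ind_{Aa_{<\omega}}B$.
If it is also independent over $A$, then $a_0\ind_A B$.
\item[(iii)] $D(a/B)\leq D(a/A)$, with equality if and only if $a\ind_A B$.
\item[(iv)] For every formula $\varphi(z,w)$ over $A$ and every $l$ there is a finite bound on the length of sequences $b^1,\ldots,b^m$ such that
$\{\varphi(z,b^j):j\leq m\}$ is consistent and each $\varphi(z,b^j)$ $l$-divides over $Ab^{<j}$.
\end{itemize}
\end{fact}

\begin{fact}\label{cb}
Let $T$ be $\omega$-categorical and $Z=\acl(b)$. The canonical base of $\tp(a/Z)$ is an imaginary $\Cb(a/Z)\in Z$.
For $C\subseteq Z$ we have $a\ind_C Z$ if and only if $\Cb(a/Z)\in\acl(C)$.
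Moreover $\Cb(a/Z)$ is algebraic over every Morley sequence in $\tp(a/Z)$.
In particular,
\begin{equation}\label{intersection}
\text{if } a\ind_b c \text{ and } a\ind_c b,\text{ then } a\ind_{\acl(b)\cap\acl(c)}bc.
\end{equation}
\end{fact}

\begin{fact}\label{regular}
\begin{itemize}
\item[(i)] If $p$ is a regular type over $A$, then `$x\in\cl(X)$ if and only if $x\nind_A X$' defines a pregeometry on the realizations of $p$.
Nonforking extensions of $p$ are regular.
\item[(ii)] If $T$ is supersimple of infinite SU-rank, then some real 1-type over a finite set has SU-rank $\omega$.
Such a type is regular and orthogonal to all types of finite SU-rank.
\item[(iii)] If $T$ is supersimple, $A$ is finite and $0<\su(a/A)<\omega$, then there are a finite $B\supseteq A$ and $e\in\acl(Ba)$ with
$a\ind_A B$ and $\su(e/B)=1$.
\end{itemize}
\end{fact}

\section{The results and how they are related}\label{results}

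\begin{theor}\label{ternary}
Let $k\geq3$. Every $k$-ary simple theory with property $(\mathrm{A}_k)$ is trivial.
In particular, every simple theory with elimination of quantifiers in a relational vocabulary of arity at most 3 is trivial.
\end{theor}

\noindent
For a tuple $a$, let $s(a)$ be the number of types $\tp(a,a')$ with $a'\equiv a$.

\begin{theor}\label{trivial}
Let $T$ be $\omega$-categorical and simple. If $T$ is trivial, then
\begin{itemize}
\item[(i)] $T$ is 1-based, that is, $A\ind_{\acl(A)\cap\acl(B)}B$ for all sets $A$ and $B$,
\item[(ii)] $T$ is supersimple and $\su(a)<s(a)$ for every tuple $a$, and
\item[(iii)] $T$ has trivial dependence.
\end{itemize}
\end{theor}

\noindent
The $\omega$-categoricity is needed: the free pseudoplane is trivial but not 1-based, and Goode~\cite{Goode} gives a trivial superstable theory with nontrivial dependence.
The bound in~(ii) is attained by $r$ equivalence relations, each refining the previous one infinitely, with all classes infinite and infinitely many.
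Here the SU-rank is $r+1$ and there are $r+2$ types of pairs.

\begin{theor}\label{ample}
Let $T$ be $\omega$-categorical and simple.
\begin{itemize}
\item[(i)] If some regular type over a finite set is orthogonal to all types of SU-rank 1, then $T$ is $n$-ample for every $n$.
\item[(ii)] If $T$ is supersimple of infinite SU-rank, then for every $n\geq1$ there are a finite set $B$ and an $n$-ample sequence $(c_0,\ldots,c_n)$ over $B$
in which every coordinate of $c_n$ has SU-rank 1 over $B$.
\end{itemize}
\end{theor}

\noindent
Theorems~\ref{trivial} and~\ref{ample} are both used for the next result, which strengthens \cite[Theorem~3.1]{Kop}.

\begin{theor}\label{rank one}
Let $T$ be $\omega$-categorical and supersimple with nontrivial dependence.
Then there are a finite real set $C$, a real element $x$ and an imaginary $e\in\acl(Cx)$ such that
\begin{itemize}
\item[(i)] $\tp(e/C)$ is nontrivial and has SU-rank 1,
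\item[(ii)] $\tp(x/C)$ is nontrivial and regular and has finite SU-rank, and
\item[(iii)] for every $D\supseteq C$, $x\nind_C D$ if and only if $e\in\acl(D)$.
\end{itemize}
\end{theor}

\noindent
One cannot require $e$ to be real.
Consider an equivalence relation with infinite classes, whose quotient is an infinite vector space over $\mathbb{F}_2$.
Dependence is nontrivial, but every real 1-type of SU-rank 1 is the generic type of a class, and is trivial.

Theorems~\ref{ternary} and~\ref{trivial} together give a short proof of \cite[Corollary~3.4]{Kop}, with `simple' in place of `supersimple'.
For arbitrary arity, the triviality theorem of~\cite{BFM} and Theorem~\ref{trivial} give the following explicit bound.
A bound of this kind was obtained for binary vocabularies in~\cite{Kop16}.

\begin{cor}
If $T$ is simple with elimination of quantifiers in a finite relational vocabulary, then the SU-rank of every real 1-type is less than the number of real 2-types over $\es$.
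\end{cor}

\section{Proof of Theorem~\ref{ternary}: cycles cannot be recognized by small subtuples}\label{sec ternary}

\noindent
The idea of alternately creating a dependence and removing it by amalgamation, and then applying the pigeonhole principle,
comes from \cite[Section~5 and Remark~5.3]{Kop}.
That argument needs a pregeometry in which every finite independent set extends to a cycle, and it needs finitely many types.
We replace the pregeometry by the next lemma, which is the argument of \cite[Theorem~2.18]{Tong} with a uniform bound added.
This lets us continue the construction transfinitely.

\begin{lem}\label{copies}
Let $(a,b_1,\ldots,b_n)$ be a cycle over a model $M$, where $n\geq2$, and let $\bar b=(b_1,\ldots,b_n)$.
There is $m<\omega$ with the following property.
If $\bar b^1,\ldots,\bar b^m$ realize $\tp(\bar b/Ma)$ and are independent over $Ma$, then there is $J\subseteq\{1,\ldots,m\}$ with $|J|\geq2$
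such that $(b^j_i: j\in J,\ 1\leq i\leq n)$ is a cycle over $M$.
\end{lem}

\begin{proof}
Since $a\nind_M\bar b$, some $\varphi(z,\bar b)\in\tp(a/M\bar b)$ $l$-divides over $M$ for some $l$.
Let $m$ exceed the bound in Fact~\ref{basic}(iv).

Suppose that $\bar b^1,\ldots,\bar b^m$ are independent over $M$.
Take an $M$-indiscernible sequence which starts with $\bar b^j$ and witnesses that $\varphi(z,\bar b^j)$ $l$-divides.
As $\bar b^{<j}\ind_M\bar b^j$, it has a conjugate over $M\bar b^j$ which is indiscernible over $M\bar b^{<j}$.
So $\varphi(z,\bar b^j)$ $l$-divides over $M\bar b^{<j}$.
All these formulas are satisfied by $a$, which contradicts the choice of $m$.

Hence there is a minimal $J$ such that $(\bar b^j)_{j\in J}$ is dependent over $M$, and $|J|\geq 2$.
The family of all $b^j_i$ with $j\in J$ is then dependent over $M$.
Remove one entry, say from $\bar b^j$, and let $\bar b'$ be what remains of $\bar b^j$.
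Then $\bar b'\ind_M a$ and $\bar b'\ind_{Ma}(\bar b^h)_{h\in J\setminus\{j\}}$, so $\bar b'\ind_M(\bar b^h)_{h\in J\setminus\{j\}}$.
The latter family is independent over $M$ by minimality, and the entries of each $\bar b^h$ are independent over $M$.
So the remaining entries are independent over $M$.
\end{proof}

\noindent
Now let $T$ be $k$-ary with property $(\mathrm{A}_k)$, and suppose for a contradiction that $T$ is not trivial.
Take a triangle of real tuples over a model $M$ with $|M|\leq|T|$.
Lemma~\ref{copies} turns a cycle of length $r\geq3$ into one of length at least $2(r-1)>r$.
Merging two entries of a cycle of length $r\geq4$ gives a cycle of length $r-1$.
So there is a $(k+1)$-cycle
\[
(a,b_1,\ldots,b_{k-1},c)
\]
of real tuples over $M$.
Let $b=(b_1,\ldots,b_{k-1})$, and let $m$ be given by Lemma~\ref{copies} for this cycle.

A \emph{state} is a sequence $x=(x^1,\ldots,x^m)$ of realizations of $\tp(b/M)$ which is independent over $M$.
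Write $x^j=(x^j_1,\ldots,x^j_{k-1})$ and call the tuples $x^j_i$ the \emph{entries} of $x$. They are independent over $M$.
Two states \emph{agree over $Y$} if corresponding subfamilies with at most $k-1$ entries have the same type over $Y$.

\begin{lem}\label{step}
Let $x$ be a state and let $Y\supseteq M$ be a real set with $x\ind_M Y$.
Then there are a real tuple $y$ and a state $x'$ such that
\[
x\nind_M y,\qquad x'\ind_M Yy,\qquad\text{and $x$ and $x'$ agree over $Yy$.}
\]
\end{lem}

\begin{proof}
We have $a\ind_M b$, and the $x^j$ are independent over $M$.
By repeated use of the independence theorem, and extension, there is $a^*\ind_M xY$ with $a^*x^j\equiv_M ab$ for all $j$.
Choose $c^1,\ldots,c^m$ in turn so that
\[
a^*x^jc^j\equiv_M abc\quad\text{and}\quad c^j\ind_{Ma^*x^j}xYc^{<j}.
\]
Then $x^1c^1,\ldots,x^mc^m,Y$ are independent over $Ma^*$.
By Lemma~\ref{copies} there is $J$ with $|J|\geq2$ such that the family
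\[
Z=(x^j_i: j\in J,\ 1\leq i<k)\cup(c^j:j\in J)
\]
is a cycle over $M$. Let $y=(c^j)_{j\in J}$.
Each of the two displayed parts of $Z$ is independent over $M$ and their union is not, so $x\nind_M y$.

Let $B=Y\cup\{x^j:j\notin J\}$. From $B\ind_{Ma^*}Z$ and $B\ind_M a^*$ we get $B\ind_M Z$.
Hence $Z$ is a cycle over $B$.
Pick distinct $j_0,j_1\in J$ and let
\[
t=(x^{j_0}_1,\ldots,x^{j_0}_{k-1},x^{j_1}_1).
\]
Let $E$ consist of the other entries of $Z$, so that $E$ includes $y$.
Since $Z$ is a cycle over $B$ and $Z\ind_M B$, the family $t$ is a $k$-cycle over $BE$, and each entry of $t$ is independent from $BE$ over $M$.
Take a model $N\supseteq BE$ with $N\ind_{BE}t$.
Then $t$ is a $k$-cycle over $N$ and each of its entries is independent from $N$ over $M$.

Let $t'$ be given by $(\mathrm{A}_k)$, and let $x'$ be $x$ with $t$ replaced by $t'$.
A subfamily of $x$ with at most $k-1$ entries omits an entry of $t$, and its entries outside $t$ lie in $N$.
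So it has the same type over $N\supseteq Yy$ as the corresponding subfamily of $x'$.
In particular $(x')^j\equiv_M b$ for all $j$.

The entries of $t'$ are independent over $N$, and each is independent from $N$ over $M$.
So they are independent over $M$ and $t'\ind_M N$.
Inside $N$, the entries of $E$, the tuples $x^j$ with $j\notin J$, and $Y$ together form an independent family over $M$.
Hence the entries of $x'$, the tuple $y$ and the set $Y$ are independent over $M$.
So $x'$ is a state and $x'\ind_M Yy$.
\end{proof}

\noindent
We can now finish the proof. Let $\kappa=(2^{|T|})^+$.
For $\alpha<\kappa$ we construct states $x_\alpha$ and real tuples $y_\alpha$ such that, with $Y_\alpha=M\cup\bigcup_{\beta<\alpha}y_\beta$,
\begin{itemize}
\item[(a)] $x_\alpha\ind_M Y_\alpha$,
\item[(b)] $x_\alpha\nind_M y_\alpha$, and
\item[(c)] if $\beta<\alpha$, then $x_\alpha$ and $x_\beta$ agree over $Y_{\beta+1}$.
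\end{itemize}
Let $x_0$ be any state. Given $x_\alpha$, Lemma~\ref{step} provides $y_\alpha$ and $x_{\alpha+1}$.

At a limit ordinal $\lambda$, take an ultrafilter on $\lambda$ which contains all final segments.
Let $x_\lambda$ realize the limit of the types $\tp(x_\alpha/Y_\lambda)$ along it.
Then (c) holds, and $x^j_\lambda\equiv_M b$ for all $j$.
To see that $x_\lambda$ is a state which satisfies~(a), it suffices to show that $x_\lambda^{<j}Y_\lambda\ind_M x_\lambda^j$ for all $j$.
Suppose that $\psi(x_\lambda^{<j},d,x_\lambda^j)$ holds, where $\psi$ is over $M$ and $d$ is a tuple from $Y_\lambda$.
Then $\psi(x_\alpha^{<j},d,x_\alpha^j)$ holds for some $\alpha<\lambda$ such that $d$ lies in $Y_\alpha$.
As $x_\alpha^{<j}d\ind_M x_\alpha^j$, the formula $\psi(u,v,x^j_\alpha)$ does not divide over $M$.
Since $x^j_\alpha\equiv_M x^j_\lambda$, neither does $\psi(u,v,x^j_\lambda)$. This completes the construction.

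All states have the same finite length, so there are $\beta<\alpha<\kappa$ with $x_\beta\equiv x_\alpha$.
Compare $x_\beta y_\beta M$ with $x_\alpha y_\beta M$.
A subtuple of length at most $k$ either lies within the state, or meets at most $k-1$ of its entries.
In the first case the two types coincide because $x_\beta\equiv x_\alpha$, and in the second case they coincide by~(c).
Since $T$ is $k$-ary, $x_\beta\equiv_{My_\beta}x_\alpha$.
But $x_\beta\nind_M y_\beta$ by~(b), while $x_\alpha\ind_M y_\beta$ by~(a).
This contradiction proves Theorem~\ref{ternary}.

\begin{rem}
Property $(\mathrm{A}_k)$ was used once, in Lemma~\ref{step}.
With $(\mathrm{A}_3)$ alone one loses control of the type of three entries together with an element of an earlier $y_\beta$.
This is why the proof does not settle the case $k=4$ without a hypothesis on amalgamation.
\end{rem}

\section{Proof of Theorem~\ref{trivial}: triviality gives 1-basedness and finite rank}\label{sec trivial}

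\noindent
In this section $T$ is $\omega$-categorical and simple.
The first lemma is a version of the known argument that 1-based $\omega$-categorical simple theories are supersimple.

\begin{lem}\label{chains}
A chain of algebraically closed subsets of $\acl(a)$ has at most $s(a)$ members.
Hence every algebraically closed subset of $\acl(a)$ is the algebraic closure of a finite tuple.
\end{lem}

\begin{proof}
Given such a subset $C$, choose $a_C\equiv_C a$ with $a_C\ind_C a$.
Then $C\subseteq\acl(a_C)$, so $D(a/a_C)=D(a/C)$.
If $C\subsetneq C'$ then $a\nind_C C'$, so $D(a/C')\neq D(a/C)$.
Thus different members of a chain give different types $\tp(a,a_C)$.
\end{proof}

\begin{prop}\label{pairwise}
Suppose that $\acl(a)\cap\acl(b)=\acl(c)$ and $a\nind_c b$.
Then there is a $c$-indiscernible sequence in $\tp(a/c)$ which is pairwise independent over $c$, but not independent over $c$.
Hence there is a triangle of realizations of $\tp(a/c)$ over a finite set containing $c$.
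\end{prop}

\begin{proof}
Suppose that there is no such sequence.
Call a tuple $d$ \emph{bad} if $\acl(a)\cap\acl(d)=\acl(c)$ and $a\nind_c d$. So $b$ is bad.

\medskip\noindent
{\bf Claim.} If $d$ is bad, then there is a bad $d'\equiv a$ with $D(a/d')\geq D(a/d)$ and $D(a/d')\neq D(a/d)$.

\medskip\noindent
Let $(a_i)$ be a Morley sequence over $\acl(d)$ with $a_0=a$, and let $d'=a_1$.
By Fact~\ref{basic}(ii) the sequence is not independent over $c$.
By assumption it is then not pairwise independent over $c$, so $a\nind_c d'$.
As $a\ind_d d'$, we have $\acl(a)\cap\acl(d')\subseteq\acl(a)\cap\acl(d)=\acl(c)$.
As $d'\equiv_{\acl(d)}a$, we have $\acl(d')\cap\acl(d)=\acl(c)$. Hence $d'$ is bad.

Moreover $D(a/d')\geq D(a/dd')=D(a/d)$.
If equality held, then we would have both $a\ind_{d'}d$ and $a\ind_d d'$.
Then~\eqref{intersection} would give $a\ind_c d$, although $d$ is bad. This proves the claim.

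\medskip
Starting from $b$ and iterating the claim, we get tuples $d_1,d_2,\ldots$ which realize $\tp(a)$ and for which the families $D(a/d_i)$ are pairwise different.
Then the types $\tp(a,d_i)$ are pairwise different, which contradicts $\omega$-categoricity.

For the last assertion, take a minimal dependent subfamily of the sequence.
It is a cycle over $c$ of length at least 3. Add all but three of its entries to the base.
\end{proof}

\noindent
Now assume that $T$ is trivial.
By Lemma~\ref{chains} and Proposition~\ref{pairwise}, we have $a\ind_{\acl(a)\cap\acl(b)}b$ for all tuples $a$ and $b$.

Fix $a$, and for a set $B$ let $C_B=\acl(a)\cap\acl(B)$.
By Lemma~\ref{chains}, $C_B=C_b$ for all sufficiently large tuples $b$ from $B$.
So $a\ind_{C_B}B$ by finite character.
For $a$ from $A$, this gives $a\ind_{\acl(A)\cap\acl(B)}B$ by base monotonicity, and (i) follows.

If $B\subseteq B'$ and $a\nind_B B'$, then $C_B\subsetneq C_{B'}$.
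So by Lemma~\ref{chains} a chain of forking extensions of $\tp(a)$ has fewer than $s(a)$ steps. This proves~(ii).

For~(iii), suppose that $a\ind_A b$ and $a\ind_A c$, and let $E=\acl(Ab)\cap\acl(Ac)$.
By~(i), $b\ind_E c$.
Since $A\subseteq E\subseteq\acl(Ab)$, we have $a\ind_A E$ and $a\ind_E b$. In the same way $a\ind_E c$.
As $T$ is trivial, $a\ind_E bc$, and transitivity gives $a\ind_A bc$.
Theorem~\ref{trivial} is proved.

\section{Proofs of Theorems~\ref{ample} and~\ref{rank one}: infinite lines give ampleness, and triangles descend to rank one}\label{sec ample}

\noindent
We still assume that $T$ is $\omega$-categorical and simple.
We need one more standard observation.

\begin{lem}\label{lift}
Let $B,C,X,Y$ be finite, with $B\ind_C XY$ and $\acl(CX)\cap\acl(CY)=\acl(C)$.
Then $\acl(BCX)\cap\acl(BCY)=\acl(BC)$.
\end{lem}

\begin{proof}
Let $e$ be in the left hand side. Then $Be\ind_{CX}Y$ and $Be\ind_{CY}X$.
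By~\eqref{intersection}, $Be\ind_C XY$. So $e\ind_{BC}X$, and hence $e\in\acl(BC)$.
\end{proof}

\noindent
Let $p$ be a regular type over a finite set $A$, with the pregeometry of Fact~\ref{regular}(i).
A \emph{flat} is a closed set of finite dimension. \emph{Points} and \emph{lines} are flats of dimension 1 and 2.
A flat $F$ is definable over $A$ and any of its bases, so it has a canonical parameter $\code F$.
Note that
\begin{equation}\label{forks with flat}
x\in F\ \text{ implies }\ x\nind_A\code F .
\end{equation}
Indeed, choose a basis $\bar g$ of $F$ with $\bar g\ind_{A\code F}x$.
If $x\ind_A\code F$, then $x\ind_A\bar g$, so $x\notin F$.

Part~(i) of the next lemma is the argument of \cite[Lemma~3.11]{Pal17}, with local finiteness in place of triviality.

\begin{lem}\label{dichotomy}
\begin{itemize}
\item[(i)] If every flat contains only finitely many points, then $p$ is nonorthogonal to a type of SU-rank 1.
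\item[(ii)] Otherwise, $p$ has a nonforking extension $q$ to a finite set $B$, with independent realizations $u,v$, such that
$\code{\cl(u)}\notin\acl(B\code{\cl(u,v)})$, where $\cl$ is the closure operator of $q$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $x$ realize $p$ and let $e=\code{\cl(x)}\in\dcl(Ax)$. By~\eqref{forks with flat}, $e\notin\acl(A)$.
Suppose that $B\supseteq A$ and $e\nind_A B$, and let $(x_ie_i)$ be a Morley sequence in $\tp(xe/B)$.
By Fact~\ref{basic}(ii) the $x_i$ are dependent over $A$, so $x_r\in\cl(x_{<r})$ for some $r<\omega$.
This flat contains only finitely many points, so $e_r\in\acl(Ax_{<r})$.
As $e_r\ind_B x_{<r}$, we get $e_r\in\acl(B)$, and so $e\in\acl(B)$. Thus $\su(e/A)=1$.

(ii) Let $F$ be a flat of least dimension $d$ which contains infinitely many points. Then $d\geq2$.
Let $\bar g$ consist of $d-2$ independent elements of $F$, and let $B=A\bar g$.
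The flats $\cl(\bar gx)$ with $x\in F\setminus\cl(\bar g)$ cover $F$, and each contains finitely many points.
So there are infinitely many of them.
Hence there is a type $q$ over $B$ whose realizations in $F\setminus\cl(\bar g)$ give infinitely many of them.
This $q$ is a nonforking extension of $p$, and its pregeometry is induced by the localization at $\bar g$.
Its realizations in $F$ form a line $L$ with infinitely many points.
The canonical parameters of these points can be taken in a single sort, so one of them is not in $\acl(B\code L)$.
Take $u$ in that point and $v$ in another point of $L$.
\end{proof}

\noindent
The next proof adapts Pillay's proof~\cite{Pil} that a flag of affine subspaces over a field witnesses ampleness.
Our flags need not satisfy the intersection conditions, so we enlarge their members until they do.

\begin{prop}\label{flags}
In case (ii) of Lemma~\ref{dichotomy}, for every $n\geq1$ there are a finite set $A'\supseteq A$ and an $n$-ample sequence $(c_0,\ldots,c_n)$ over $A'$
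such that $c_n$ realizes a forking extension of $p$ to $A'$.
\end{prop}

\begin{proof}
Name $B$ by constants and work in the pregeometry of $q$.
Choose $b_0,\ldots,b_{n+1}$ with $b_ib_{i+1}\equiv uv$ and $b_{i+1}\ind_{b_i}b_{<i}$.
Since $u\ind v$, the $b_i$ are independent. Let
\[
F_i=\cl(b_0,\ldots,b_i)\quad\text{and}\quad f_i=\code{F_i}.
\]
Define algebraically closed sets by $a_{-1}=\acl(\es)$, $a_0=\acl(b_0)$ and
\[
a_{i+1}=\acl(f_{i+1}a_i)\cap\acl(f_{i+1}a_{i-1})\qquad(0\leq i\leq n).
\]
Then $f_i\in a_i\subseteq\acl(b_0\ldots b_i)$.
By Lemma~\ref{chains}, each $a_i$ is the algebraic closure of a finite tuple, so we may treat it as a tuple.
From the definition,
\begin{equation}\label{meet}
\acl(a_{i+1}a_i)\cap\acl(a_{i+1}a_{i-1})=a_{i+1}.
\end{equation}
Since $f_{i+1}\in\dcl(f_ib_{i+1})$, we have $a_{i+1}\subseteq\acl(a_ib_{i+1})$.
So $a_{>i}\subseteq\acl(a_ib_{>i})$, and the independence of the $b_i$ gives
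\begin{equation}\label{markov}
a_{>i}\ind_{a_i}a_{<i}.
\end{equation}

\medskip\noindent
{\bf Claim 1.} $f_i\notin a_{i+1}$ for $0\leq i\leq n$.

\medskip\noindent
Let $L=\cl(b_i,b_{i+1})$ and $e=\code{\cl(b_i)}$. By the choice of $u$ and $v$, $e\notin\acl(\code L)$.
Both $e$ and $\code L$ are definable over $b_ib_{i+1}$, which is independent from $b_{<i}$.
So $e\notin\acl(b_{<i}\code L)$.
As $\cl(b_i)=F_i\cap L$, it follows that $f_i\notin\acl(b_{<i}\code L)$.
But $f_{i+1}\in\dcl(b_{<i}\code L)$, so $a_{i+1}\subseteq\acl(f_{i+1}a_{i-1})\subseteq\acl(b_{<i}\code L)$. This proves Claim~1.

\medskip
For a set $Z$, let $S(Z)$ be the closure of the set of realizations of $\tp(b_0/Z)$.

\medskip\noindent
{\bf Claim 2.} Let $Z\subseteq Z'$ be algebraic closures of finite tuples, with $b_0\nind Z$ and $b_0\ind_Z Z'$. Then $S(Z)=S(Z')$.

\medskip\noindent
Clearly $S(Z')\subseteq S(Z)$.
Let $e=\Cb(b_0/Z')$ and let $I$ be a Morley sequence in $\tp(b_0/Z')$.
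Then $e\in Z\cap\acl(I)$ and $b_0\nind e$.
Every $x\equiv_Z b_0$ therefore forks with $e$, and hence with $I$.
So $x\in\cl(I)\subseteq S(Z')$. This proves Claim~2.

\medskip
By~\eqref{forks with flat}, $b_0\nind a_i$ for all $i\geq0$, so Claim~2 applies with $Z=a_i$.
We show by induction that $S(a_i)=F_i$. This is clear for $i=0$.
If it holds for $i$, then by~\eqref{markov} and Claim~2,
\begin{equation}\label{spans}
F_i=S(\acl(a_ia_{i+1}))\subseteq S(a_{i+1})\subseteq F_{i+1}.
\end{equation}
The flat $S(a_{i+1})$ is invariant over $a_{i+1}$, so by Claim~1 it is not $F_i$. Hence it is $F_{i+1}$.

If $b_0\ind_{a_{n+1}}a_n$, then Claim~2 and~\eqref{spans} give $F_{n+1}=S(a_{n+1})=S(\acl(a_na_{n+1}))=F_n$, which is false.
Therefore $b_0\nind_{a_{n+1}}a_n$.

Let $A'$ consist of $B$ and a finite tuple with algebraic closure $a_{n+1}$.
Let $c_n=b_0$, and for $j<n$ let $c_j$ be a finite tuple with algebraic closure $a_{n-j}$.
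We have just proved condition~(1) of Definition~\ref{def ample}. Condition~(2) follows from~\eqref{markov}.
Condition~(3) says that
\[
\acl(a_{>i}a_i)\cap\acl(a_{>i}a_{i-1})=\acl(a_{>i})\qquad(1\leq i\leq n).
\]
This follows from~\eqref{meet} and Lemma~\ref{lift}, because $a_{>i+1}\ind_{a_{i+1}}a_ia_{i-1}$ by~\eqref{markov}.
Finally $c_n$ forks with $A'$, since $f_{n+1}\in a_{n+1}$.
\end{proof}

\noindent
Lemma~\ref{dichotomy} and Proposition~\ref{flags} prove Theorem~\ref{ample}(i).
{\bf\em From now on we also assume that $T$ is supersimple.}
If $T$ has infinite SU-rank, then we can apply these two results to a real 1-type of SU-rank $\omega$, by Fact~\ref{regular}(ii).
We obtain:

\begin{cor}\label{finite witness}
If $T$ has infinite SU-rank, then for every $n\geq1$ there is an $n$-ample sequence $(c_0,\ldots,c_n)$ over a finite set $A$
such that $c_n$ is a real element and $\su(c_n/A)<\omega$.
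\end{cor}

\noindent
Theorem~\ref{ample}(ii) follows from this corollary and the next lemma.
The lemma is an instance of the theorem of Palac\'in and Wagner~\cite{PW} that non-ampleness is preserved under analysability.
We include a direct proof.

\begin{lem}\label{ample rank one}
Let $(c_0,\ldots,c_n)$ be $n$-ample over a finite set $A$, with $\su(c_n/A)<\omega$.
Then there are a finite $B\supseteq A$ and a tuple $\bar e$ of elements of SU-rank 1 over $B$ such that $(c_0,\ldots,c_{n-1},\bar e)$ is $n$-ample over $B$.
\end{lem}

\begin{proof}
Consider finite sets $B\supseteq A$ with $c_n\ind_A B$, and tuples $\bar e$ from $\acl(Bc_n)$ whose coordinates are independent over $B$ and have SU-rank 1 over $B$.
The length of $\bar e$ is at most $\su(c_n/A)$. Choose $B$ and $\bar e$ with this length maximal.
After an automorphism over $Ac_n$ we may assume that $B\ind_A c_0\ldots c_n$.
By Fact~\ref{basic}(i) and Lemma~\ref{lift}, $(c_0,\ldots,c_n)$ is $n$-ample over $B$.
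Conditions (2) and~(3) survive when $c_n$ is replaced by $\bar e$. So it suffices to show that $\bar e\nind_B c_0$.

Suppose not. Consider pairs $(B',d)$, where $B'\supseteq B$ is finite, such that
\[
c_n\ind_B B',\qquad \su(d/B')<\omega,\qquad d\nind_{B'}c_n,\qquad d\ind_{B'}\bar e .
\]
One such pair is $(B,\Cb(c_n/\acl(Bc_0)))$.
Here the rank is finite because the canonical base is algebraic over finitely many realizations of $\tp(c_n/B)$.
Choose a pair with $\su(d/B')$ minimal.
By Fact~\ref{regular}(iii), after enlarging $B'$ independently from $dc_n$ we may assume that there is $g\in\acl(B'd)$ with $\su(g/B')=1$.
If $g\ind_{B'}c_n$, then $(B'g,d)$ is a pair of smaller rank.
So $g\in\acl(B'c_n)$. As $g\ind_{B'}\bar e$, the set $B'$ and the tuple $\bar eg$ contradict the maximality of $\bar e$.
\end{proof}

\noindent
We turn to Theorem~\ref{rank one}, so {\bf\em we add the assumption that $T$ has nontrivial dependence.}
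The method of minimizing ranks in a triangle is that of \cite{Goode} and \cite[Section~4]{Kop}.
The new point is that we can start from a triangle of finite rank.

\begin{lem}\label{finite triangle}
There is a triangle over a finite set $B$ whose entries are real tuples of finite SU-rank over $B$.
\end{lem}

\begin{proof}
Suppose that $T$ has finite SU-rank. By Theorem~\ref{trivial}, $T$ is not trivial, so there is a triangle of real tuples.
By supersimplicity and Fact~\ref{basic}(i), its base can be taken finite.

If $T$ has infinite SU-rank, take $A$, $c_0$ and $c_1$ from Corollary~\ref{finite witness} with $n=1$.
Proposition~\ref{pairwise}, applied to $Ac_1$ and $Ac_0$, gives a triangle of realizations of $\tp(c_1/A)$ over a finite set containing $A$.
\end{proof}

\noindent
Call $e$ \emph{triangular over $B$} if it is an entry of a triangle over $B$ all of whose entries have SU-rank 1 over $B$.
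In that case
\begin{equation}\label{persist}
e\text{ is triangular over every }D\supseteq B\text{ such that }e\notin\acl(D).
\end{equation}
To see this, choose the other two entries independent from $D$ over $Be$ and use Fact~\ref{basic}(i).

\begin{lem}\label{triangular exists}
There are a finite set $B$, a real element $x$ with $\su(x/B)<\omega$, and $e\in\acl(Bx)$ which is triangular over $B$.
\end{lem}

\begin{proof}
Consider triangles $(u,v,w)$ over finite sets $B$ such that all entries have finite SU-rank over $B$,
and $u\in\acl(B\bar x)$ for some real tuple $\bar x$ of finite SU-rank over $B$.
These exist by Lemma~\ref{finite triangle}. Choose one for which the sum of the ranks of the entries is minimal.

Suppose that $\su(u/B)\geq2$.
By Fact~\ref{regular}(iii), after enlarging $B$ independently from $uvw$ we may assume that there is $g\in\acl(Bu)$ with $\su(g/B)=1$.
If $g\nind_B vw$, then $(g,v,w)$ is a triangle over $B$.
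If $g\ind_B vw$, then $(u,v,w)$ is a triangle over $Bg$, and $\su(u/Bg)<\su(u/B)$.
In both cases the condition about $\bar x$ still holds, so minimality is contradicted.
The same argument applies to $v$ and $w$.

Thus $e=u$ is triangular over $B$. Write $\bar x=(x_1,\ldots,x_r)$ and let $j$ be least with $e\in\acl(Bx_1\ldots x_j)$.
By~\eqref{persist}, the set $Bx_{<j}$ and the element $x_j$ are as required.
\end{proof}

\begin{lem}\label{triangular nontrivial}
If $e$ is triangular over $C$, then $\tp(e/C)$ is nontrivial.
\end{lem}

\begin{proof}
Let $(e,v,w)$ be a triangle over $C$ whose entries have SU-rank 1. Each entry is algebraic over $C$ and the other two. Choose
\[
e_1w_1\equiv_{Cv}ew\ \text{ with }\ e_1w_1\ind_{Cv}w,\qquad
e_2v_2\equiv_{Cw}ev\ \text{ with }\ e_2v_2\ind_{Cw}vw_1 .
\]
Then $v,w,w_1,v_2$ are independent over $C$, so $(e,v,w)$ is a triangle over $B=Cw_1v_2$.
Over $B$, the element $e_1$ is interalgebraic with $v$, and $e_2$ with $w$.
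So $t=(e,e_1,e_2)$ is a triangle over $B$, and its entries realize $\tp(e/C)$.

Let $(t_i)_{i\leq\omega}$ be a Morley sequence over $B$ with $t_\omega=t$, and let $I$ be the set of entries of the $t_i$ with $i<\omega$.
By Fact~\ref{basic}(ii), $t\ind_{CI}B$. As $e\in\acl(Be_1e_2)$, we get $e\in\acl(CIe_1e_2)$.
Take a minimal $Y\subseteq I\cup\{e_1,e_2\}$ with $e\in\acl(CY)$.
We have $e\notin\acl(B)$, and $e\ind_B y$ for every single $y\in I\cup\{e_1,e_2\}$. So $|Y|\geq2$.
Algebraic closure over $C$ is a pregeometry on $\tp(e/C)$, so $Y\cup\{e\}$ is a cycle over $C$.
\end{proof}

\noindent
Now we can finish the proof of Theorem~\ref{rank one}.
Among the triples $(B,x,e)$ as in Lemma~\ref{triangular exists}, choose one with $\su(x/B)$ minimal.
Take a finite real set $C$ with $B\subseteq\dcl(C)$ and $C\ind_B xe$.
By~\eqref{persist}, $(C,x,e)$ is also a minimal triple. Lemma~\ref{triangular nontrivial} gives~(i).

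If $D\supseteq C$ and $e\in\acl(D)$, then clearly $x\nind_C D$.
Conversely, suppose that $x\nind_C D$ and $e\notin\acl(D)$. We may take $D$ finite.
Then, by~\eqref{persist}, $(D,x,e)$ is a triple of smaller rank, which is impossible. This proves~(iii).

For regularity, suppose that $x_1$ and $x_2$ realize $\tp(x/C)$ and that, for some $D\supseteq C$,
\[
x_1\ind_C D,\qquad x_2\nind_C D,\qquad x_1\nind_D x_2 .
\]
Choose $e_1$ with $x_1e_1\equiv_C xe$. By~(iii), $e_1\in\acl(Dx_2)\setminus\acl(D)$.
Take a finite $D_0$ with $C\subseteq D_0\subseteq D$ such that $e_1\in\acl(D_0x_2)$ and $x_2\nind_C D_0$.
Then $(D_0,x_2,e_1)$ is a triple of smaller rank, which is again impossible. So $\tp(x/C)$ is regular.

Finally, let $(e_1,\ldots,e_r)$ be a cycle over $C$ in $\tp(e/C)$ with $r\geq3$, and choose $x_i$ with $x_ie_i\equiv_C xe$.
The $x_i$ are dependent over $C$ because the $e_i$ are.
By~(iii), replacing $e_i$ with $x_i$ in a family which is independent over $C$ gives an independent family.
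Doing this for one entry at a time shows that every proper subfamily of $(x_1,\ldots,x_r)$ is independent over $C$.
So $\tp(x/C)$ is nontrivial. This proves~(ii), and with it Theorem~\ref{rank one}.

\end{document}
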